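\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\K}{\overleftrightarrow{K}_{k,n-k}}

\title{A short proof of Mader's conjecture on the size of\\
minimally strongly $k$-connected digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k\ge2$. Yu, Gutin, Lai and Zhang recently proved that a minimally
strongly $k$-connected digraph on $n\ge 3k-1$ vertices has at most $2k(n-k)$
arcs, and that for $n\ge 3k$ only the complete bipartite digraph $\K$ attains
this bound. This settled a conjecture of Mader from 1985. We prove both
statements at once, in about two pages, directly from the definition of
connectivity. The main step is a weighted form of Mader's forest theorem: in
each tree of the forest, the degrees exceed $k$ by at most $n-k-1$ in total.
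\end{abstract}

\section{Introduction}

Digraphs are finite and have no loops or parallel arcs; opposite arcs are
allowed. A digraph is \emph{strongly $k$-connected} if it has more than $k$
vertices and remains strongly connected whenever fewer than $k$ vertices are
deleted. It is \emph{minimally} strongly $k$-connected if, in addition,
deleting any arc destroys this property. We write $\K$ for the digraph obtained
from $K_{k,n-k}$ by replacing each edge with two opposite arcs.

\begin{theorem}[Yu, Gutin, Lai and Zhang {\cite[Theorems 1.2 and 1.3]{YGLZ}}]
Let $k\ge 2$, and let $D$ be a minimally strongly $k$-connected digraph with
$n$ vertices and $m$ arcs.
\begin{enumerate}
\item[\textup{(a)}] If $n\ge 3k-1$, then $m\le 2k(n-k)$.
\item[\textup{(b)}] If $n\ge 3k$, then $m=2k(n-k)$ if and only if $D\cong\K$.
\end{enumerate}
Both thresholds are best possible for every $k\ge2$.
\end{theorem}

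\paragraph{Previous work.}
Mader \cite{M85} proved the bound and the uniqueness for
$n\ge 4k+\max\{5-k,0\}$, and conjectured that $n\ge3k$ suffices. (Our
attributions to \cite{M85,M02} follow the account in \cite{YGLZ}.) To our
knowledge, the only previous proof of the full theorem is that of \cite{YGLZ}.
It quotes three results of Mader \cite{M85,M02}: a disjointness lemma for
fragments, the forest theorem, and a proposition special to $k=2$. It then
proves (a) and (b) by separate case analyses, which end in nineteen cases
altogether. These include separate treatments of $k=2$, and some of them need
extra arguments when $(k,n)$ is $(3,8)$ or $(3,9)$.

\paragraph{What is new.}
Our contribution is the proof. It treats (a) and (b) together, is the same for
all $k\ge2$, has two cases, and uses no outside result, not even Menger's
theorem. The new ingredient is the weight bound in Lemma~\ref{lem:tree}, whose
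short proof also yields Mader's forest theorem. This bound explains the
threshold. A nontrivial tree of the forest has average weight at most
$(n-k-1)/2$, while the vertices of the forest of $\K$ have weight $n-2k$, and
these two numbers coincide exactly when $n=3k-1$.

\paragraph{What is borrowed.}
Lemma~\ref{lem:disjoint} is Mader's disjointness lemma \cite[Lemma~0(b)]{M02}.
We prove it by the standard uncrossing of pairs of sets, as in Frank and
Jord\'an \cite{FJ}. The idea of using it to count non-arcs appears in
\cite[Lemma~3.1]{YGLZ}, and in He's work on $k$-extendable bipartite graphs
\cite{He}. Those papers count only the minimum-degree vertices of each fragment
and sum over the whole forest. We count all vertices of each fragment and sum
over one tree at a time. The elementary count \eqref{eq:count} and the examples
in Section~\ref{sec:examples} are also in \cite{YGLZ}; the example of order
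$3k-1$ is due to Mader \cite{M85}.

\section{A weighted forest theorem}

Let $D$ be a minimally strongly $k$-connected digraph with vertex set $V$,
where $|V|=n$. All indegrees $d^-(v)$ and outdegrees $d^+(v)$ are at least $k$.
If $A,B\subseteq V$ are disjoint and nonempty, and no arc goes from $A$ to $B$,
then deleting $V\setminus(A\cup B)$ destroys strong connectivity, so
\begin{equation}\label{eq:cut}
|A|+|B|\le n-k.
\end{equation}

Let $e$ be any arc. By minimality, $D-e-S$ is not strongly connected for some
set $S$ of at most $k-1$ vertices. Thus $V\setminus S$ can be partitioned into
nonempty sets $A_e,B_e$ such that $D-e$ has no arc from $A_e$ to $B_e$. In view
of \eqref{eq:cut},
\begin{equation}\label{eq:pair}
|A_e|+|B_e|\ge n-k+1,\quad\text{and $e$ is the unique arc of $D$ from $A_e$ to
$B_e$.}
\end{equation}
Fix such a pair for every arc $e$.

\begin{lemma}[Mader]\label{lem:disjoint}
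If $d^+(u)>k$, then the sets $B_e$, for the arcs $e$ leaving $u$, are pairwise
disjoint. If $d^-(v)>k$, then the sets $A_e$, for the arcs $e$ entering $v$,
are pairwise disjoint.
\end{lemma}

\begin{proof}
Reversing all arcs exchanges the two statements, so we prove the first. Suppose
that $e,f$ are distinct arcs leaving $u$ and that $B_e\cap B_f\ne\emptyset$.
Since $u\in A_e\cap A_f$, \eqref{eq:pair} shows that the head of $e$ is not in
$B_f$ and the head of $f$ is not in $B_e$. Hence no arc goes from $A_e\cup A_f$
to $B_e\cap B_f$, and \eqref{eq:cut} gives
$|A_e\cup A_f|+|B_e\cap B_f|\le n-k$. By \eqref{eq:pair},
\[
|A_e\cap A_f|+|B_e\cup B_f|\ge 2(n-k+1)-(n-k)=n-k+2.
\]
No arc goes from $(A_e\cap A_f)\setminus\{u\}$ to $B_e\cup B_f$, so
\eqref{eq:cut} forces $A_e\cap A_f=\{u\}$. Therefore $|B_e\cup B_f|\ge n-k+1$.
Now $u$ has two out-neighbours in $B_e\cup B_f$ and at most $k-2$ elsewhere,
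contrary to $d^+(u)>k$.
\end{proof}

Put
\[
R=\{u\in V:d^+(u)>k\},\qquad C=\{v\in V:d^-(v)>k\}.
\]
These sets may overlap. Let $H$ be the undirected bipartite graph with a vertex
$u^+$ for each $u\in R$, a vertex $v^-$ for each $v\in C$, and an edge $u^+v^-$
for each arc $uv$ with $u\in R$ and $v\in C$. Give its vertices the positive
\emph{weights}
\[
w(u^+)=d^+(u)-k,\qquad w(v^-)=d^-(v)-k.
\]

\begin{lemma}\label{lem:tree}
Every component of $H$ is a tree of total weight at most $n-k-1$.
\end{lemma}

\begin{proof}
Let $u\in R$. The $d^+(u)$ sets $B_e$ with $e$ leaving $u$ are disjoint subsets
of $V\setminus\{u\}$, so their sizes sum to at most $n-1$. This and the
symmetric statement for $v\in C$ can be written as
\[
w(u^+)+\sum_{e\text{ leaving }u}(|B_e|-1)\le n-k-1,\qquad
w(v^-)+\sum_{e\text{ entering }v}(|A_e|-1)\le n-k-1.
\]
Add these inequalities over the vertices of a component that has $t$ vertices,
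$p$ edges and total weight $W$. All terms are nonnegative, and by
\eqref{eq:pair} each edge $e$ of the component contributes
$(|A_e|-1)+(|B_e|-1)\ge n-k-1$ to the left side. Hence
\[
0<W\le (t-p)(n-k-1).
\]
Thus $p<t$. So the component is a tree, $t-p=1$, and $W\le n-k-1$.
\end{proof}

\section{The bound and uniqueness}

Let $k\ge 2$, and assume that
\begin{equation}\label{eq:hyp}
m\ge 2k(n-k)\quad\text{and}\quad n\ge 3k-1,\quad
\text{with at least one inequality strict.}
\end{equation}
We show that $D\cong\K$. Since $\K$ has exactly $2k(n-k)$ arcs, this proves
both (a) and (b).

Let $r=|R|$ and $s=|C|$. Reversing all arcs if necessary, we may assume that
$r\le s$. Let $h$ be the number of edges of $H$, and put $x=m-kn$. Each side of
$H$ has total weight $x$. By \eqref{eq:hyp},
\[
2x\ge 2k(n-2k)\ge k(n-k-1),
\]
with at least one inequality strict. So, by Lemma~\ref{lem:tree}, $H$ is a
forest with at least $k+1$ components. That is,
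\begin{equation}\label{eq:h}
h\le r+s-k-1.
\end{equation}
Every arc has its tail outside $R$, has its head outside $C$, or gives an edge
of $H$. Therefore
\begin{equation}\label{eq:count}
2k(n-k)\le m\le k(n-r)+k(n-s)+h.
\end{equation}
Together, \eqref{eq:h} and \eqref{eq:count} give
$(k-1)(r+s)\le 2k^2-k-1=(k-1)(2k+1)$. Since $r\le s$ and $x>0$, we obtain
\begin{equation}\label{eq:rs}
r+s\le 2k+1\quad\text{and}\quad 1\le r\le k.
\end{equation}

Next, the difference
\[
k(n-2k)-r(n-k-r)=(k-r)(n-2k-r)
\]
is zero if $r=k$, and is at least $n-3k+1\ge0$ if $r<k$. Also $x\ge k(n-2k)$,
and by \eqref{eq:hyp} equality here requires $n\ge3k$. Hence
\begin{equation}\label{eq:low}
x\ge r(n-k-r),\quad\text{with equality only if $r=k$ and $n\ge 3k$.}
\end{equation}
In each of the two cases below we prove the reverse inequality and then examine
equality.

\paragraph{Case 1: $r=s$.}
If $u^+$ is isolated in $H$, then all out-neighbours of $u$ lie in
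$V\setminus C$. If $v^-$ is isolated, then all in-neighbours of $v$ lie in
$V\setminus R$. So an isolated vertex has weight at most $n-k-r$. By
Lemma~\ref{lem:tree}, the average weight in any other component is at most
\begin{equation}\label{eq:avg}
\frac{n-k-1}{2}\le n-2k\le n-k-r.
\end{equation}
Summing over the $2r$ vertices of $H$ gives $x\le r(n-k-r)$.

By \eqref{eq:low}, equality holds, $r=k$ and $n\ge3k$. The first inequality in
\eqref{eq:avg} is then strict, so every vertex of $H$ is isolated and has
weight exactly $n-2k$. Thus $D$ has an arc from every vertex of $R$ to every
vertex of $V\setminus C$, and from every vertex of $V\setminus R$ to every
vertex of $C$. As there are no loops, $R=C$. So $D$ contains $\K$ as a spanning
subdigraph. Since $m=kn+x=2k(n-k)$, we have $D\cong\K$.

\paragraph{Case 2: $r<s$.}
Put $Y=V\setminus C$. There are $kr+x$ arcs with tail in $R$. Of these, $h$ end
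in $C$ and at most $r(n-s)$ end in $Y$. By \eqref{eq:h} and \eqref{eq:rs},
\begin{align*}
x\le r(n-k-s)+h&\le r(n-k-s)+r+s-k-1\\
&=r(n-k-r)-(r-1)(s-r-1)-(k-r)\ \le\ r(n-k-r).
\end{align*}
By \eqref{eq:low}, equality holds throughout, $r=k$ and $n\ge3k$. Hence $s=k+1$
by \eqref{eq:rs}, $h=k$, and there is an arc from every vertex of $R$ to every
vertex of $Y$. In particular $R\cap Y=\emptyset$. The vertices of $Y$ have
indegree $k=|R|$, so no arc has both ends in $Y$.

Since $h>0$, there is an arc $e=uv$ with $u\in R$ and $v\in C$. We apply
\eqref{eq:pair} to it.
\begin{itemize}
\item We have $B_e\subseteq C$. Indeed, $u$ sends an arc to every vertex of
$Y$, while its only out-neighbour in $B_e$ is $v\in C$.
\item We have $|B_e|\ge2$. Otherwise $|A_e|\ge n-k$, so $v$ has one
in-neighbour in $A_e$ and at most $k-1$ elsewhere, contrary to $v\in C$.
\item We have $A_e\subseteq C$. Indeed, each $y\in Y$ has at least $k$
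out-neighbours among the $k+1$ vertices of $C$, and hence has one in $B_e$.
Since $y\ne u$, it follows that $y\notin A_e$.
\end{itemize}
Thus $n-k+1\le|A_e|+|B_e|\le|C|=k+1$, contrary to $n\ge3k$. So Case~2 cannot
occur, and (a) and (b) are proved. \qed

\section{Sharpness}\label{sec:examples}

A strongly $k$-connected digraph is minimally so if every arc has an end whose
indegree and outdegree both equal $k$, because deleting that arc creates an
indegree or outdegree of $k-1$. For $n\ge2k$ this applies to $\K$, which is
strongly $k$-connected because deleting fewer than $k$ vertices leaves both
sides nonempty. So the bound in (a) is attained.

For $\ell\in\{2k-1,2k\}$, let $J_\ell$ consist of a directed cycle of length
$\ell$ and an independent set $P$ of $k-1$ further vertices, each joined in both
directions to every vertex of the cycle. Delete at most $k-1$ vertices. Either
exactly the cycle remains, or a vertex of $P$ and a vertex of the cycle both
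remain. In each case the resulting digraph is strongly connected. Every arc has
an end on the cycle, where all indegrees and outdegrees equal $k$. So $J_\ell$
is minimally strongly $k$-connected, with
\[
n=\ell+k-1,\qquad m=(2k-1)\ell=2k(n-k)+(2k-\ell).
\]
The digraph $J_{2k-1}$ has order $3k-2$ and exceeds the bound in (a). The
digraph $J_{2k}$ has order $3k-1$ and attains the bound, but it contains a
directed triangle and so is not isomorphic to $\K$. Hence neither threshold can
be lowered, which completes the proof of the theorem. \qed

\end{document}
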